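\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{indentfirst}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{A Short Proof of Stability and Decay for the 2D Navier-Stokes Equations
with Fractional Horizontal Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 2D Navier-Stokes equations with dissipation $\Lambda_1^{2s}$ have no
smoothing in the vertical direction. Wang, Wu and Zhu proved that the zero
solution on $\R^2$ is nevertheless stable for every $0\le s<1$, using three
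arguments for three ranges of $s$. We give a short proof of their three
theorems, with all the decay rates stated in them. One energy inequality,
obtained by symmetrizing the convection term in Fourier variables, settles
$0\le s\le\frac34$. The same inequality and one Duhamel bootstrap settle
$\frac34<s<1$, with or without vertical weights. For data with horizontal
regularity of order $-\sigma$, the proof needs only $s<\frac34+\frac\sigma2$
in place of $s<\frac12+\sigma$.

\medskip
\noindent\textbf{Keywords:} Anisotropic Navier-Stokes equations; Fractional
dissipation; Global stability; Weighted decay.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 35Q30; 35B35;
35B40; 76D05.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_tu+\nu\Lambda_1^{2s}u+u\cdot\nabla u=-\nabla P,
 \qquad x\in\R^2,\ t>0,\\
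&\nabla\cdot u=0,\\
&u|_{t=0}=u_0,
\end{aligned}
\right.
\end{equation}
for a velocity $u=(u_1,u_2)$ and a pressure $P$. Here $\nu>0$, $0\le s<1$, and
$\Lambda_1^m$ is the Fourier multiplier with symbol $|\xi_1|^m$. Viscosity in a
preferred direction is typical of models for thin layers and geophysical flows.

With the full Laplacian, solutions with localized data decay algebraically
\cite{Sch,Wie}. Without viscosity, the vorticity gradient can grow, in a disk
even double exponentially \cite{KS}. For \eqref{NS} one asks whether small
solutions stay small in $H^k$. For $s=1$, stability was proved on
$\mathbb T\times\R$ by Dong, Wu, Xu and Zhu \cite{DWXZ}, and on $\R^2$ for
reflection-symmetric data with weighted vorticity by Paicu and Zhu \cite{PZ}.

On $\R^2$ the difficulty lies at low horizontal frequencies. The $H^k$ energy
balance contains the integral
\[
 \int_{\R^2}\partial_1u_1\,|\partial_2^ku_1|^2\,dx .
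\]
For a flow of norm $\varepsilon$ and horizontal length $\ell\gg1$, it has size
$\varepsilon^3\ell^{-3/2}$, while the dissipation has size
$\varepsilon^2\ell^{-2s}$. This suggests that the dissipation suffices when
$s\le\frac34$. A bound on $\Lambda_1^{-\sigma}u$ supplies another factor
$\ell^{-\sigma}$, so that the ratio of the two terms becomes
$\varepsilon\ell^{-\kappa}$. The exponent $\kappa$ and the length relevant at
time $t$ are
\begin{equation}\label{kappa}
 \kappa=\sigma+\tfrac32-2s,\qquad \ell=\ell(t)=(1+t)^{\frac1{2s}} .
\end{equation}
This count is only motivation, but we keep the notation \eqref{kappa} throughout.

Wang, Wu and Zhu \cite{WWZ} proved stability for all $0\le s<1$ in three
theorems. The first treats $s\le\frac34$ by a trilinear estimate whose proof
has three cases. The second treats $\frac34<s<\frac5{12}+\sigma$, where
$\sigma<\frac12$, by another energy estimate coupled to a decay bootstrap. The
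third reaches $s<\frac12+\sigma$ by a second bootstrap with weights in $x_2$,
which relies on $A_2$ theory, a weighted pressure estimate and weighted
interpolation. Shen, Wu and Zhu \cite{SWZ} later covered $\frac34<s<1$ without
weights, for $s<2\sigma$ and under a different condition on the data. They use
a hierarchy of time-weighted energies, fractional product laws and a
term-by-term $H^k$ estimate. Their theorem does not include the weighted decay
of \cite{WWZ}.

We prove the three theorems of \cite{WWZ} with one energy inequality and one
bootstrap. Beyond local existence, the proof uses only Plancherel's theorem
and elementary inequalities. The first result is \cite[Theorem~1.1]{WWZ}.

\begin{thm}\label{thmA}
Let $0\le s\le\frac34$ and let $k\ge3$ be an integer. There is
$\varepsilon_0=\varepsilon_0(\nu,s,k)>0$ such that every divergence-free $u_0$
with $\|u_0\|_{H^k}\le\varepsilon\le\varepsilon_0$ generates a unique solution
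$u\in C([0,\infty);H^k(\R^2))$ of \eqref{NS}, and
\[
 \|u(t)\|_{H^k}^2+\nu\int_0^t\|\Lambda_1^su\|_{H^k}^2\,d\tau\le\varepsilon^2,
 \qquad t\ge0 .
\]
\end{thm}

For $s>\frac34$ we treat the weighted and unweighted problems together, by
allowing the powers of $\jp{x_2}=(1+x_2^2)^{1/2}$ to vanish.

\begin{thm}\label{thmB}
Let $\frac34<s<1$ and $2s-\frac32<\sigma<\frac12$, so that
$0<\kappa<\sigma<\frac12$. Let $k$ be an integer, and let
\[
 k-1\ge\frac{\sigma+1}{\kappa},\qquad
 0\le b\le\frac12,\qquad 0\le c\le\kappa,\qquad a=b+c .
\]
There are $\varepsilon_0,C>0$, depending only on $\nu,s,\sigma,k,b,c$, with the
following property. If $u_0=(-\partial_2\psi_0,\partial_1\psi_0)$ satisfies
\begin{equation}\label{data}
\begin{aligned}
 \|u_0\|_{H^k}
 &+\|\jp{x_2}^a(\Lambda_1^{-\sigma}u_0,\,u_0,\,\partial_1u_0)\|_{L^2}
  +\|\jp{x_2}^c\Lambda_1^{-\sigma}\psi_0\|_{L^2}\\
 &+\|\jp{x_2}^b(\Lambda_1^{-\sigma}\partial_2u_{0,1},\,\partial_2u_{0,1})\|_{L^2}
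 \le\varepsilon\le\varepsilon_0,
\end{aligned}
\end{equation}
then \eqref{NS} has a unique solution $u\in C([0,\infty);H^k(\R^2))$. For all
$t\ge0$,
\begin{equation}\label{res:H}
 \|u(t)\|_{H^k}
 +\Big(\nu\int_0^t\|\Lambda_1^su\|_{H^k}^2\,d\tau\Big)^{\frac12}
 +\|\Lambda_1^{-\sigma}u(t)\|_{L^2}\le C\varepsilon,
\end{equation}
and, with $\ell=(1+t)^{\frac1{2s}}$ and $j=0,1$,
\begin{align}
 \|\jp{x_2}^a\partial_1^ju(t)\|_{L^2}
   &\le C\varepsilon\,\ell^{-(\sigma+j)},\label{res:u}\\
 \|\jp{x_2}^b\partial_2u_1(t)\|_{L^2}
   &\le C\varepsilon\,\ell^{-\sigma},\label{res:om}\\
 \|\jp{x_2}^c\partial_1^ju_2(t)\|_{L^2}
   &\le C\varepsilon\,\ell^{-(\sigma+j+\frac12+\kappa-c)},\label{res:u2}\\
 \|\jp{x_2}^cu_2(t)\|_{L^2_{x_1}L^\infty_{x_2}}
   &\le C\varepsilon\,\ell^{-(\sigma+1)},\label{res:mix0}\\
 \|\partial_1u_2(t)\|_{L^2_{x_1}L^\infty_{x_2}}
   &\le C\varepsilon\,\ell^{-(\sigma+\frac32)}.\label{res:mix1}
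\end{align}
\end{thm}

Two choices of $(b,c)$ give Theorems~1.2 and~1.5 of \cite{WWZ}. The further
restrictions imposed there on $k$ and $\gamma$ are not needed.

\begin{cor}\label{cor}
Let $\frac13<\sigma<\frac12$, let $k\ge10$ be an integer, let
$u_0=(-\partial_2\psi_0,\partial_1\psi_0)$, and let $\varepsilon$ be small in
terms of the parameters.
\begin{enumerate}
\item[(i)] Suppose that $\frac34<s<\frac5{12}+\sigma$ and
\[
 \|u_0\|_{H^k}+\|\Lambda_1^{-\sigma}(\psi_0,u_{0,1},\partial_2u_{0,1})\|_{L^2}
 \le\varepsilon .
\]
Then the solution is global and satisfies \eqref{res:H}. The $L^2$ norms of
$u_1$, $\partial_2u_1$, $\partial_1u_1$, $u_2$, $\partial_1u_2$ are at most
$C\varepsilon(1+t)^{-\lambda/(2s)}$ with
$\lambda=\sigma,\ \sigma,\ \sigma+1,\ \sigma+\frac23,\ 4\sigma$, respectively.
\item[(ii)] Suppose that $\frac34<s<\frac12+\sigma$, $0<\gamma<\kappa$,
$k-1>(\sigma+1)/\kappa$, and that \eqref{data} holds with
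$(a,b,c)=(\frac{1+\gamma}2,\frac{1-\gamma}2,\gamma)$. Then the solution is
global and satisfies \eqref{res:H}--\eqref{res:mix1}. In particular,
\[
 \|\jp{x_2}^\gamma u_2\|_{L^2}\le C\varepsilon\,\ell^{-(2+2\sigma-\gamma-2s)},
 \qquad
 \|\jp{x_2}^\gamma\partial_1u_2\|_{L^2}\le C\varepsilon\,\ell^{-(2\sigma+1)} .
\]
\end{enumerate}
\end{cor}

Three observations shorten the proof. First, after the usual commutator
cancellation, the symbol of the $H^k$ energy flux has a bound that is symmetric
in the three frequencies. This gives one inequality for all $s$, with no
Leibniz expansion. Second, once local terms are removed, the pressure gradient
in \emph{both} velocity equations is given by an exponential kernel in $x_2$.
Young's inequality handles this kernel with a polynomial weight, and the
vorticity equation has no pressure at all. Hence no weighted theory of singular
integrals is needed. Third, the quadratic terms have a factor $\ell^{-\kappa}$
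to spare, and a frequency cut at $\ell^\kappa$ uses it to pay for the lost
derivative. All products in the decay estimates are then bounded by H\"older's
inequality, and all Duhamel integrals by one Beta integral.

Several ingredients come from earlier work. The pressure identity, the equation
for $u_2$, the exponential kernels, and essentially the list of bootstrap
norms, including the mixed norms of $u_2$, are taken from
\cite[Section~5]{WWZ}. We prove everything that we use about them. In three
dimensions, negative horizontal norms were used by Ji, Wu and Yang \cite{JWY},
the faster decay of the vertical velocity was shown by Xu and Zhang \cite{XZ},
and Fujii \cite{Fuj} analyzed it by decomposing the Duhamel term. The
commutator cancellation is classical (see \cite{KP}), as is the description of
planar interactions by triangles of wave vectors (see \cite{Kra}). Recovering a
lost derivative from a high-order energy bound is a standard device, also used
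in \cite{WWZ,SWZ}.

\begin{rem}
We do not revisit the supplementary decay rates for $s<\frac34$ in
\cite[Remark~1.3]{WWZ}. Nor do we claim to recover the theorem of \cite{SWZ},
which has no hypothesis on $\Lambda_1^{-\sigma}\partial_2u_{0,1}$.
\end{rem}

\noindent\textbf{Notations.}
We write $\|f\|=\|f\|_{L^2(\R^2)}$, $\|f\|_{H^k}=\|\jp\xi^k\widehat f\|$, and
\[
 \|f\|_{p,q}=\|f\|_{L^p_{x_1}L^q_{x_2}}
 =\big\|\,\|f(\cdot,x_2)\|_{L^p(\R)}\big\|_{L^q_{x_2}} .
\]
The norm of a list is the sum of the norms of its entries. The vorticity is
$\omega=\nabla\times u=\partial_1u_2-\partial_2u_1$. The constants in $\lesssim$
depend only on the fixed parameters.

Section~\ref{sec:tools} states the linear estimates, two of which are proved in
Appendix~\ref{app}. Section~\ref{sec:A} contains the energy inequality and the
proof of Theorem~\ref{thmA}. Theorem~\ref{thmB} and Corollary~\ref{cor} are
proved in Section~\ref{sec:B}.

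\section{Anisotropic Tools}\label{sec:tools}

As in \cite{WWZ}, we take the standard local theory as known. For an integer
$k\ge3$ and a divergence-free $u_0\in H^k$, there is a unique maximal solution
\[
 u\in C([0,T^*);H^k),\qquad \Lambda_1^su\in L^2_{\rm loc}([0,T^*);H^k),
\]
and $T^*=\infty$ if $\|u(t)\|_{H^k}$ stays bounded. The energy method of
\cite[Chapter~3]{MB} gives this, since $\Lambda_1^{2s}$ is a nonnegative
Fourier multiplier.

The rest of this section is needed only for Theorem~\ref{thmB}, so we assume
$\frac34<s<1$. Set
\[
 S(t)=e^{-\nu t\Lambda_1^{2s}},\qquad
 \cD G(t)=\int_0^tS(t-\tau)G(\tau)\,d\tau .
\]
To keep all weighted norms finite, we use the bounded weight
$w=\min\{\jp{x_2},R\}$, where $R\ge1$. No constant will depend on $R$. Since
$w\ge1$ and $|w'|\le1$,
\begin{equation}\label{peetre}
 w(y)\le(1+|y-z|)\,w(z).
\end{equation}
Powers of $w$ commute with $\partial_1$, $\Lambda_1^m$, $S(t)$ and $\cD$. By
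Plancherel's theorem in $x_1$, the operators $\partial_1$ and $\Lambda_1$ are
interchangeable inside $\|\cdot\|_{2,q}$.

\begin{lem}\label{lem:sob}
For $f\in H^1(\R^2)$ and $0\le\theta\le1$,
\[
 \|f\|_{\infty,2}^2\lesssim\|f\|\,\|\partial_1f\|,\qquad
 \|w^\theta f\|_{2,\infty}\lesssim\|w^\theta f\|+\|w^\theta\partial_2f\| .
\]
\end{lem}

\begin{proof}
Apply $\sup|g|^2\le2\int_\R|gg'|$ in one variable and integrate in the other.
For the second inequality, take $g=w^\theta f$ and use
$|(w^\theta)'|\le w^\theta$.
\end{proof}

The next lemma contains all the Duhamel integrals that we need.

\begin{lem}\label{lem:heat}
\begin{enumerate}
\item[(i)] For $\sigma>0$ and $j=0,1,2$,
\[
 \|\partial_1^jS(t)f\|\lesssim
 \ell^{-\sigma-j}\big(\|\Lambda_1^{-\sigma}f\|+\|\partial_1^jf\|\big).
\]
\item[(ii)] Let $p\in\{1,2\}$, $1\le q\le\infty$, $\beta<2s$, and
$\alpha:=m+\frac1p-\frac12\in(0,\frac52]$. Suppose that
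$\|G\|_{p,q}\le\ell^{-\beta}$ on $[0,T]$. If $\alpha>\frac32$, suppose also
that $\|\partial_1G\|_{p,q}\le\ell^{-\beta-1}$. Then
\[
 \|\Lambda_1^m\cD G\|_{2,q}\lesssim\ell^{-(\alpha+\beta-2s)}
 \qquad\text{on }[0,T].
\]
\end{enumerate}
\end{lem}

The pressure will enter only through the operators
$K_i=\partial_1\partial_i\Delta^{-1}$, $i=1,2$.

\begin{lem}\label{lem:K}
Let $1\le p\le2\le q\le\infty$, $\delta=\frac1p-\frac1q$ and $0\le\theta\le1$.
For $G\in L^2$,
\[
 \|w^\theta K_iG\|_{2,q}\lesssim
 \|w^\theta\Lambda_1^{\delta}G\|_{2,p}
 +\|w^\theta\Lambda_1^{\delta-\theta}G\|_{2,p}.
\]
\end{lem}

\section[Proof of the first theorem]{Proof of Theorem \ref{thmA}}\label{sec:A}

Write $E=\|u\|_{H^k}$ and $D=\|\Lambda_1^su\|_{H^k}$. The following inequality
serves both theorems. We deduce Theorem~\ref{thmA} from it first.

\begin{lem}\label{lem:energy}
Let $k\ge3$. Put $(r,n)=(s,3)$ if $s\le\frac34$, and $(r,n)=(\frac34,1)$ if
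$s>\frac34$. For $t<T^*$,
\[
 E(t)^2+2\nu\int_0^tD^2\,d\tau\le E(0)^2+C\int_0^t\Phi\,d\tau,
\]
where
\[
 \Phi=\|u\|_{H^n}\|\Lambda_1^ru\|_{H^k}^2
  +\|\Lambda_1^ru\|_{H^n}\|\Lambda_1^ru\|_{H^k}\|u\|_{H^k}.
\]
\end{lem}

\subsection[Global energy bound]{Proof of Theorem \ref{thmA}}

For $s\le\frac34$ we have $\Phi\le2ED^2$. Choose $\varepsilon_0=\nu/(4C)$. As
long as $E\le2\varepsilon$, Lemma~\ref{lem:energy} gives
$E(t)^2+\nu\int_0^tD^2\,d\tau\le\varepsilon^2$. By continuity this holds on all
of $[0,T^*)$, and hence $T^*=\infty$. \qed

\subsection[The energy inequality]{Proof of Lemma \ref{lem:energy}}

Let $\mu(\xi)=\min\{\jp\xi^{2k},J\}$ with $J\ge1$. Below, $\int_\Gamma$ denotes
integration over $\Gamma=\{\eta+\xi+\zeta=0\}$ with the measure $d\eta\,d\xi$,
which is invariant under permutations of $\eta,\xi,\zeta$. Since $\mu$ is
bounded, we may pair the equation with $\mu\widehat u$ and obtain
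\begin{equation}\label{balance}
 \frac d{dt}\int\mu|\widehat u|^2+2\nu\int\mu|\xi_1|^{2s}|\widehat u|^2\le C|I|,
 \quad
 I=\int_\Gamma\big(\widehat u(\eta)\cdot\xi\big)
   \big(\widehat u(\xi)\cdot\widehat u(\zeta)\big)\mu(\zeta).
\end{equation}
It suffices to show that $|I|\lesssim\Phi$ uniformly in $J$. The lemma then
follows by integrating \eqref{balance} and letting $J\to\infty$.

\medskip
\noindent\textit{Step 1: Symmetrization.}
Set
\[
 L=\max\{\jp\eta,\jp\xi,\jp\zeta\},\qquad h=\max\{|\eta_1|,|\xi_1|,|\zeta_1|\}.
\]
Incompressibility gives $\widehat u(\eta)\cdot\zeta=-\widehat u(\eta)\cdot\xi$.
Exchanging $\xi$ and $\zeta$, we may therefore replace $\mu(\zeta)$ in $I$ by
$\frac12(\mu(\zeta)-\mu(\xi))$. With $\eta\times\xi=\eta_1\xi_2-\eta_2\xi_1$,
we have
\[
 |\widehat u(\eta)\cdot\xi|=\frac{|\eta\times\xi|}{|\eta|}\,|\widehat u(\eta)|,
 \qquad |\mu(\zeta)-\mu(\xi)|\le2k|\eta|L^{2k-1},
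\]
and so
\[
 |I|\lesssim\int_\Gamma|\eta\times\xi|\,L^{2k-1}\,
 |\widehat u(\eta)|\,|\widehat u(\xi)|\,|\widehat u(\zeta)| .
\]
On $\Gamma$ we have $|\eta\times\xi|=|\xi\times\zeta|=|\zeta\times\eta|$, so the
integrand is symmetric. At the cost of a factor $3$, we restrict to the region
where $\eta$ is the shortest vector. There $L\le2\jp\xi$ and $L\le2\jp\zeta$.
Moreover, $|\eta\times\xi|\le2L\min\{h,|\eta|\}$. Thus, with
$f(\xi)=\jp\xi^k|\widehat u(\xi)|$,
\begin{equation}\label{sym}
 |I|\lesssim\int_\Gamma\min\{h,|\eta|\}\,|\widehat u(\eta)|\,f(\xi)f(\zeta).
\end{equation}

\noindent\textit{Step 2: Two convolution bounds.}
For nonnegative $g_1,g_2,g_3$, we claim that
\begin{align}
 \int_\Gamma|\eta|\,g_1(\eta)g_2(\xi)g_3(\zeta)
  &\lesssim\|\jp\eta^3g_1\|\,\|g_2\|\,\|g_3\|,\label{conv1}\\
 \int_\Gamma h^{-\frac12}g_1(\eta)g_2(\xi)g_3(\zeta)
  &\lesssim\|\jp\eta g_1\|\,\|g_2\|\,\|g_3\|.\label{conv2}
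\end{align}
The first is Young's inequality, because
$\||\eta|g_1\|_{L^1}\lesssim\|\jp\eta^3g_1\|$. For the second, let
$G_1,G_2,G_3$ be the $L^2$ norms of $\jp{\eta_2}g_1,g_2,g_3$ in the vertical
frequency. Young's inequality in the vertical frequencies bounds the integral by
\[
 C\iint h^{-\frac12}G_1(\eta_1)G_2(\xi_1)G_3(-\eta_1-\xi_1)\,d\eta_1\,d\xi_1 .
\]
By Cauchy--Schwarz, the region $|\eta_1|\le|\xi_1|$ contributes to this double
integral at most
\[
 \Big(\iint_{|\eta_1|\le|\xi_1|}\frac{G_2(\xi_1)^2}{|\xi_1|}\Big)^{\frac12}
 \Big(\iint G_1(\eta_1)^2G_3(-\eta_1-\xi_1)^2\Big)^{\frac12}
 =\sqrt2\prod_{i=1}^3\|G_i\|_{L^2(\R)} .
\]
In the region $|\xi_1|\le|\eta_1|$ we exchange the roles of $G_1$ and $G_2$.
This proves \eqref{conv2}.

\medskip
\noindent\textit{Step 3: Conclusion.}
Since $0\le r\le\frac34$, we have $h\le h^{2r-\frac12}$ when $h\le1$, and
$|\eta|\le h^{2r}|\eta|$ when $h\ge1$. Also, at least two of
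$|\eta_1|,|\xi_1|,|\zeta_1|$ are no smaller than $h/2$. Hence
\[
 \min\{h,|\eta|\}\le h^{2r}\big(h^{-\frac12}+|\eta|\big)
 \le2\big(|\xi_1\zeta_1|^r+|\eta_1\xi_1|^r+|\eta_1\zeta_1|^r\big)
 \big(h^{-\frac12}+|\eta|\big).
\]
Inserting this in \eqref{sym} and using \eqref{conv1} and \eqref{conv2}, we get
$|I|\lesssim\Phi$ with $n=3$. If $r=\frac34$, then $h=h^{2r}h^{-\frac12}$ and
the summand $|\eta|$ can be dropped. Only \eqref{conv2} is then used, which
gives $n=1$. \qed

\section[Proof of the second theorem]{Proof of Theorem \ref{thmB}}\label{sec:B}

The hypotheses imply $k\ge5$ and $a\le\frac12+\kappa<1$. All exponents below
are computed from the identity $2s=\sigma+\frac32-\kappa$.

\subsection{The bootstrap norm and the linear part}

For $T<T^*$, define
\begin{align*}
 M=M(T)=\sup_{0\le t\le T}\Big\{&\|u\|_{H^k}
  +\ell^{\sigma}\|w^au\|+\ell^{\sigma}\|w^b\omega\|
  +\ell^{\sigma+1}\|w^a\partial_1u\|\\
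 &+\ell^{\sigma+1}\|w^cu_2\|_{2,\infty}
  +\ell^{\sigma+\frac32}\|\partial_1u_2\|_{2,\infty}\Big\}.
\end{align*}
Since $w$ is bounded, $M$ is finite and continuous in $T$. We shall find
$\delta_0\in(0,1]$ and $C_0$, independent of $T$ and $R$, such that
\begin{equation}\label{goal}
 M(0)\le C_0\varepsilon,\qquad\text{and}\qquad
 M\le C_0\big(\varepsilon+M^{\frac32}\big)\quad\text{whenever }M\le\delta_0 .
\end{equation}

Let $A=u_1^2-u_2^2$ and $B=u_1u_2$. Taking the divergence of \eqref{NS} gives
$-P=u_2^2+K_1A+2K_2B$. Since $\partial_2K_1=\partial_1K_2$ and
$\partial_2K_2=\partial_1-\partial_1K_1$, the system becomes
\begin{align*}
 (\partial_t+\nu\Lambda_1^{2s})u_1
   &=-\partial_1A-\partial_2B+\partial_1(K_1A+2K_2B),\\
 (\partial_t+\nu\Lambda_1^{2s})u_2
   &=\partial_1B+\partial_1(K_2A-2K_1B).
\end{align*}
Accordingly, we split $u=v+U+V$ into a linear, a local and a nonlocal part:
\[
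 v=S(t)u_0,\qquad U=\cD F,\qquad
 V=\partial_1\cD\,(K_1A+2K_2B,\ K_2A-2K_1B),
\]
where $F=(-\partial_1A-\partial_2B,\ \partial_1B)$. The vorticity equation gives
\begin{equation}\label{vort}
 \omega=\nabla\times v-\cD(u\cdot\nabla\omega).
\end{equation}

We apply Lemma~\ref{lem:heat}(i) to $w^au_0$, $w^b\partial_2u_{0,1}$,
$w^c\psi_0$ and $u_{0,1}$. By \eqref{data}, for $j=0,1$,
\begin{equation}\label{lin1}
\begin{aligned}
 \|w^a\partial_1^jv\|&\lesssim\varepsilon\ell^{-\sigma-j},&\qquad
 \|w^b\partial_2v_1\|&\lesssim\varepsilon\ell^{-\sigma},\\
 \|w^c\partial_1^jv_2\|&\lesssim\varepsilon\ell^{-\sigma-1-j},&
 \|\partial_1^2v_1\|&\lesssim\varepsilon\ell^{-\sigma-2}.
\end{aligned}
\end{equation}
Together with $\partial_2v_2=-\partial_1v_1$ and Lemma~\ref{lem:sob}, these
bounds give
\begin{equation}\label{lin2}
 \|w^b\nabla\times v\|\lesssim\varepsilon\ell^{-\sigma},\quad
 \|w^cv_2\|_{2,\infty}\lesssim\varepsilon\ell^{-\sigma-1},\quad
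 \|\partial_1v_2\|_{2,\infty}\lesssim\varepsilon\ell^{-\sigma-2}.
\end{equation}
In particular, $M(0)\lesssim\varepsilon$.

\subsection{Product estimates}

Incompressibility gives $|\partial_2u|\le|\omega|+|\partial_1u|$. By
Lemma~\ref{lem:sob},
\begin{equation}\label{basic}
 \|u\|_{H^1}+\|w^bu\|_{2,\infty}\lesssim M\ell^{-\sigma},\qquad
 \|u\|_{\infty,2}\lesssim M\ell^{-\sigma-\frac12}.
\end{equation}
Let $N=\ell^\kappa\ge1$. The hypothesis on $k$ gives
$N^{2-k}\le\ell^{\kappa-\sigma-1}$. Since $\jp\xi\le N+N^{2-k}\jp\xi^{k-1}$,
\begin{equation}\label{loss}
 \|\partial_1u\|_{2,\infty}\lesssim\|\partial_1u\|_{H^1}
 \le N\|\partial_1u\|+N^{2-k}\|u\|_{H^k}\lesssim M\ell^{\kappa-\sigma-1}.
\end{equation}

Both $|F|$ and $|u\cdot\nabla u|$ are at most
$C(|u||\partial_1u|+|u_2||\omega|)$. As $a=b+c$,
\begin{equation}\label{pF}
\begin{aligned}
 \|w^aF\|_{1,2}+\|u\cdot\nabla u\|_{1,2}
 &\lesssim\|u\|_{2,\infty}\|w^a\partial_1u\|+\|w^cu_2\|_{2,\infty}\|w^b\omega\|\\
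 &\lesssim M^2\ell^{-2\sigma-1}.
\end{aligned}
\end{equation}

To estimate $u\cdot\nabla\omega$, fix $\chi\in C_c^\infty(\R)$ equal to $1$ on
$[-1,1]$, and let $\omega_N$ have Fourier transform
$\chi(\xi_2/N)\widehat\omega$. Then $\partial_2\omega_N$ is the convolution in
$x_2$ of $\omega$ with $N^2\varphi(Nx_2)$, for a fixed Schwartz function
$\varphi$. By \eqref{peetre} and Young's inequality,
$\|w^b\partial_2\omega_N\|\lesssim N\|w^b\omega\|$. By Plancherel's theorem,
$\|\partial_2(\omega-\omega_N)\|\lesssim N^{2-k}\|u\|_{H^k}$. With
\eqref{basic} and \eqref{loss}, we obtain
\begin{equation}\label{pom}
\begin{aligned}
 \|w^bu\cdot\nabla\omega\|_{1,2}
 &\le\|w^bu\|_{2,\infty}\big(\|\partial_1\omega\|+\|\partial_2(\omega-\omega_N)\|\big)
   +\|u_2\|_{2,\infty}\|w^b\partial_2\omega_N\|\\
 &\lesssim M^2\ell^{\kappa-2\sigma-1}.
\end{aligned}
\end{equation}

Next, for $(\theta,q)=(c,2)$ or $(0,\infty)$,
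\begin{align}
 \|w^cB\|_{1,q}&\le\|u_1\|_{2,q}\|w^cu_2\|_{2,\infty}
   \lesssim M^2\ell^{-2\sigma-1},\label{pB0}\\
 \|w^\theta\partial_1B\|_{1,q}
 &\le\|w^\theta u_1\|_{2,q}\|\partial_1u_2\|_{2,\infty}
   +\|\partial_1u_1\|_{2,q}\|w^\theta u_2\|_{2,\infty}
   \lesssim M^2\ell^{-2\sigma-\frac32}.\label{pB1}
\end{align}
The last step uses \eqref{loss} and $\kappa<\frac12$. Finally, for
$Q\in\{A,B\}$ and $j=0,1$,
\begin{align}
 \|w^a\partial_1^jQ\|_{2,1}&\lesssim\|u\|_{\infty,2}\|w^a\partial_1^ju\|
   \lesssim M^2\ell^{-2\sigma-\frac12-j},\label{pQ1}\\
 \|\partial_1^jQ\|&\lesssim\|u\|_{\infty,2}\|\partial_1^ju\|_{2,\infty}
   \lesssim M^2\ell^{\kappa-2\sigma-\frac12-j}.\label{pQ2}
\end{align}

\subsection[Velocity and vorticity]{The decay of $u$, $\partial_1u$ and $\omega$}

For the local terms, we use Lemma~\ref{lem:heat}(ii) with $p=1$ and
$\beta=2\sigma+1-\kappa$. Here $\beta=2s+\sigma-\frac12<2s$, so for
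$-\sigma\le m\le1$,
\begin{equation}\label{rule}
 \|G\|_{1,q}\lesssim M^2\ell^{\kappa-2\sigma-1}
 \quad\Longrightarrow\quad
 \|\Lambda_1^m\cD G\|_{2,q}\lesssim M^2\ell^{-\sigma-m}.
\end{equation}

For the nonlocal term, let $0\le\theta\le a$ and
$(j,q)\in\{(0,2),(1,2),(0,\infty)\}$, and put $m=j+2-\frac1q$. Both $m$ and
$m-\theta$ lie in $(0,\frac52]$. We apply Lemma~\ref{lem:K} with $p=1$, and
then Lemma~\ref{lem:heat}(ii) to \eqref{pQ1} with
$\beta=2\sigma+\frac12<2s$. This gives
\begin{equation}\label{V}
\begin{aligned}
 \|w^\theta\partial_1^jV\|_{2,q}
 &\lesssim\sum_{Q\in\{A,B\}}\Big(\|w^\theta\Lambda_1^{m}\cD Q\|_{2,1}
   +\|w^\theta\Lambda_1^{m-\theta}\cD Q\|_{2,1}\Big)\\
 &\lesssim M^2\ell^{-(\sigma+j+1-\frac1q+\kappa-\theta)} .
\end{aligned}
\end{equation}

We now bound $v$ by \eqref{lin1}, $U$ by \eqref{pF} and \eqref{rule}, and $V$
by \eqref{V} with $(\theta,q)=(a,2)$. Since $a\le\frac12+\kappa$,
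\begin{equation}\label{out:u}
 \|w^a\partial_1^ju\|\lesssim(\varepsilon+M^2)\,\ell^{-\sigma-j},\qquad j=0,1 .
\end{equation}
Likewise, \eqref{vort}, \eqref{lin2}, \eqref{pom} and \eqref{rule} give
\begin{equation}\label{out:om}
 \|w^b\omega\|\lesssim(\varepsilon+M^2)\,\ell^{-\sigma}.
\end{equation}
We also have $u=v-\mathbb P\cD(u\cdot\nabla u)$, where the Leray projection
$\mathbb P$ is a bounded Fourier multiplier. Thus \eqref{pF} and \eqref{rule}
with $m=-\sigma$ yield
\begin{equation}\label{out:neg}
 \|\Lambda_1^{-\sigma}u\|\lesssim\varepsilon+M^2 .
\end{equation}

\subsection[The second component]{The decay of $u_2$ and $\partial_1u_2$}

The local part of $u_2$ is $U_2=\partial_1\cD B$. For $(\theta,q)=(c,2)$ or
$(0,\infty)$,
\begin{equation}\label{U2}
 \|w^cU_2\|_{2,q}\lesssim M^2\ell^{-\sigma-1},\qquad
 \|w^\theta\partial_1U_2\|_{2,q}\lesssim M^2\ell^{-\sigma-\frac32-\kappa}.
\end{equation}
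The first bound follows from \eqref{pB0} and \eqref{rule}. The second follows
from \eqref{pB0}, \eqref{pB1} and Lemma~\ref{lem:heat}(ii) with $p=1$, $m=2$
and $\beta=2\sigma+\frac12$.

One norm of $V$ is not covered by \eqref{V}. For it we use Lemma~\ref{lem:K}
with $(p,q,\theta)=(2,\infty,0)$, and then Lemma~\ref{lem:heat}(ii) with
\eqref{pQ2} and $\beta=2\sigma+\frac12-\kappa$:
\begin{equation}\label{V2}
 \|\partial_1V\|_{2,\infty}
 \lesssim\sum_{Q\in\{A,B\}}\|\Lambda_1^{\frac52}\cD Q\|
 \lesssim M^2\ell^{-\sigma-\frac32}.
\end{equation}
We add \eqref{lin1}, \eqref{lin2}, \eqref{U2}, \eqref{V2}, and \eqref{V} with
$\theta=c$. Since $0\le c\le\kappa<\frac12$,
\begin{gather}
 \ell^{\sigma+1}\|w^cu_2\|_{2,\infty}
 +\ell^{\sigma+\frac32}\|\partial_1u_2\|_{2,\infty}
 \lesssim\varepsilon+M^2,\label{out:mix}\\
 \|w^c\partial_1^ju_2\|
 \lesssim(\varepsilon+M^2)\,\ell^{-(\sigma+j+\frac12+\kappa-c)},
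 \qquad j=0,1.\label{out:u2}
\end{gather}

\subsection[Energy bound and conclusion]{The $H^k$ bound and the end of the bootstrap}

We apply Lemma~\ref{lem:energy} with $(r,n)=(\frac34,1)$. The inequality
$|\ell\xi_1|^{\frac34}\le1+|\ell\xi_1|^s$ gives
\[
 \|\Lambda_1^{\frac34}u\|_{H^k}\le\ell^{-\frac34}(E+\ell^sD).
\]
By \eqref{basic} and \eqref{loss}, we have $\|u\|_{H^1}\lesssim M\ell^{-\sigma}$ and
\[
 \|\Lambda_1^{\frac34}u\|_{H^1}
 \le\|u\|_{H^1}^{\frac14}\|\partial_1u\|_{H^1}^{\frac34}
 \lesssim M\ell^{-\sigma-\frac34+\frac{3\kappa}4}.
\]
Since $\sigma+\frac32=2s+\kappa$ and $E\le M$, it follows that
\[
 \Phi\lesssim M\ell^{-2s-\frac\kappa4}(E+\ell^sD)^2
 \lesssim M^3(1+t)^{-1-\frac{\kappa}{8s}}+MD^2 .
\]
The first term is integrable in time. The second is absorbed by the dissipation
if $M\le\delta_0$ and $\delta_0$ is small. Therefore
\begin{equation}\label{out:H}
 E(t)^2+\nu\int_0^tD^2\,d\tau\le\varepsilon^2+CM^3,\qquad 0\le t\le T .
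\end{equation}

Estimates \eqref{out:u}, \eqref{out:om}, \eqref{out:mix} and \eqref{out:H}
prove \eqref{goal}. Choose $\varepsilon_0$ so that
$2C_0\varepsilon_0\le\delta_0$ and $(2C_0)^3\varepsilon_0<1$. Then \eqref{goal}
excludes the value $M=2C_0\varepsilon$. By continuity, $M(T)\le2C_0\varepsilon$
for all $T<T^*$, and hence $T^*=\infty$.

Finally, we insert $M\le2C_0\varepsilon$ in \eqref{out:u}--\eqref{out:neg} and
\eqref{out:mix}--\eqref{out:H}, and let $R\to\infty$. Monotone convergence and
$\partial_2u_1=\partial_1u_2-\omega$ give \eqref{res:H}--\eqref{res:mix1}. \qed

\subsection[Proof of the corollary]{Proof of Corollary \ref{cor}}

In (i), we have $\kappa>\frac23-\sigma>\frac16$, so that
$(\sigma+1)/\kappa<9\le k-1$. Splitting at $|\xi_1|=1$ gives
$\|\Lambda_1^{-\sigma}u_{0,2}\|\le\|\Lambda_1^{-\sigma}\psi_0\|+\|u_{0,2}\|$.
Hence \eqref{data} holds with $a=b=c=0$ and with $C\varepsilon$ in place of
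$\varepsilon$. The stated rates follow from \eqref{res:u}--\eqref{res:u2},
because $\sigma+\frac12+\kappa>\sigma+\frac23$ and $\sigma+\frac32>4\sigma$.

In (ii), we have $\kappa>\frac12-\sigma>0$, and Theorem~\ref{thmB} applies with
$b=\frac{1-\gamma}2$ and $c=\gamma$. The two exponents in \eqref{res:u2} are
\[
 \sigma+\tfrac12+\kappa-\gamma=2+2\sigma-\gamma-2s,\qquad
 \sigma+\tfrac32+\kappa-\gamma>2\sigma+1 ,
\]
as required. \qed

\appendix
\section[Proofs of the linear estimates]{Proofs of Lemmas \ref{lem:heat} and \ref{lem:K}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
Let $p\in\{1,2\}$ and $\alpha=m+\frac1p-\frac12>0$. For a function $g$ of $x_1$,
\begin{equation}\label{heat}
 \|\Lambda_1^mS(t)g\|_{L^2(\R)}\lesssim t^{-\frac\alpha{2s}}\|g\|_{L^p(\R)} .
\end{equation}
This follows from Plancherel's theorem, on taking the symbol
$|\xi_1|^me^{-\nu t|\xi_1|^{2s}}$ in $L^\infty$ if $p=2$ and in $L^2$ if $p=1$.
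Part (i) follows from \eqref{heat} with $p=2$ and $m=\sigma+j$ when $t\ge1$,
and from $\|S(t)\partial_1^jf\|\le\|\partial_1^jf\|$ when $t\le1$.

For (ii), put $\rho=(t-\tau)^{\frac1{2s}}$. Applying \eqref{heat} for each
$x_2$, we get
\begin{equation}\label{integrand}
 \|\Lambda_1^mS(t-\tau)G(\tau)\|_{2,q}\lesssim\rho^{-\alpha}\ell(\tau)^{-\beta}.
\end{equation}
If $\alpha\le\frac32$, then $\alpha,\beta<2s$, and the claim follows from the
Beta integral
\begin{equation}\label{beta}
 \int_0^t\rho^{-\alpha}\ell(\tau)^{-\beta}\,d\tau
 \le\int_{-1}^t(t-\tau)^{-\frac\alpha{2s}}(1+\tau)^{-\frac\beta{2s}}\,d\tau
 =C\ell(t)^{2s-\alpha-\beta}.
\end{equation}
If $\alpha>\frac32$, we also apply \eqref{heat} to $\partial_1G$, with $m-1$ in
place of $m$. This bounds the left side of \eqref{integrand} by
$C\rho^{1-\alpha}\ell(\tau)^{-\beta-1}$. Since
$\rho^{2s}+\ell(\tau)^{2s}=\ell(t)^{2s}$, we have
$\max\{\rho,\ell(\tau)\}\ge\ell(t)/2$. The smaller of the two bounds is
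therefore at most $C\ell(t)^{-1}\rho^{1-\alpha}\ell(\tau)^{-\beta}$. Now use
\eqref{beta} with $\alpha-1$ in place of $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
Let $\mathcal F_1$ be the Fourier transform in $x_1$. For $\xi_1\ne0$, the
operator $(\partial_2^2-\xi_1^2)^{-1}$ is convolution in $x_2$ with
$-e^{-|\xi_1||y|}/(2|\xi_1|)$. Thus $K_1$ and $K_2$ act on
$\mathcal F_1G(\xi_1,\cdot)$ by convolution with kernels of modulus
$\frac12|\xi_1|e^{-|\xi_1||y|}$. By scaling,
\[
 \big\|(1+|y|)^\theta|\xi_1|e^{-|\xi_1||y|}\big\|_{L_y^{1/(1-\delta)}}
 \lesssim|\xi_1|^\delta+|\xi_1|^{\delta-\theta},
\]
where the norm is $L^\infty_y$ if $\delta=1$. Hence \eqref{peetre} and Young's
inequality give
\[
 \|w^\theta\mathcal F_1(K_iG)(\xi_1,\cdot)\|_{L^q_{x_2}}
 \lesssim\big(|\xi_1|^\delta+|\xi_1|^{\delta-\theta}\big)
 \|w^\theta\mathcal F_1G(\xi_1,\cdot)\|_{L^p_{x_2}} .
\]
Take the $L^2$ norm in $\xi_1$. Since $p\le2\le q$, Minkowski's inequality
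allows us to move this norm inside on both sides, and Plancherel's theorem
completes the proof.
\end{proof}

\end{document}
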